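# A short proof of the parametrized Rosendal dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smythe proved that Rosendal's dichotomy for analytic sets of block sequences can be parametrized by a perfect set and localized to a strategic $(p^+)$-family. We give a short, self-contained proof. It uses no forcing, absoluteness, uniformization or transfinite recursion, and it does not assume the unparametrized dichotomy. We also show in ZFC that every $(p^+)$-family is strategic, so this hypothesis can be dropped.

## 1. Introduction

Let $E$ be a vector space with basis $(e_n)_{n\in\omega}$ over a countable, possibly finite, field $K$. Vectors are nonzero, and the zero vector is ignored in spans. Write $v<w$ if $\max\operatorname{supp}v<\min\operatorname{supp}w$. A *block sequence* is a $<$-increasing sequence of vectors.

The letters $X,Y,Z$ denote infinite block sequences. These form a Polish space $E^{[\infty]}\subseteq E^\omega$, where $E$ is discrete. The letters $a,b,c$ denote finite block sequences, and $a<v$ means that $a^\frown v$ is a block sequence. We write $\langle X\rangle$ for the span of $X$, and $X/m$ for its tail supported above $m$. Put $Y\preceq X$ if $\langle Y\rangle\subseteq\langle X\rangle$, and $Y\preceq^*X$ if $Y/m\preceq X$ for some $m$.

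In each round of the *asymptotic game* $F[X]$, player I plays $m\in\omega$ and player II answers with a vector of $\langle X/m\rangle$. In the *Gowers game* $G[X]$, I plays some $Y\preceq X$ and II answers with a vector of $\langle Y\rangle$. In both games II's moves must form a block sequence, called the *outcome*. A strategy for I in $F[X]$ is a function $\sigma$ from finite block sequences to $\omega$, and $[\sigma]$ is its set of outcomes.

A *family* is a nonempty set $\mathcal H\subseteq E^{[\infty]}$ closed upwards under $\preceq^*$. It is a *$(p^+)$-family* if it has the following two properties.

* **The $(p)$-property.** Every $\preceq$-decreasing sequence in $\mathcal H$ has a $\preceq^*$-lower bound in $\mathcal H$.
* **Fullness.** Let $X\in\mathcal H$ and $D\subseteq E$. Suppose that for every $Y\preceq X$ in $\mathcal H$ there is $Z\preceq Y$, not necessarily in $\mathcal H$, with $\langle Z\rangle\subseteq D$. Then there is $Z\preceq X$ in $\mathcal H$ with $\langle Z\rangle\subseteq D$.

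A family $\mathcal H$ is *strategic* if, for each $X\in\mathcal H$, every strategy for II in $G[X]$ has an outcome in $\mathcal H$.

**Theorem 1** (Smythe [8, Theorem 1.7]). *Let $\mathcal H$ be a strategic $(p^+)$-family and let $\mathbb A\subseteq\mathbb R\times E^{[\infty]}$ be analytic. There are a nonempty perfect $P\subseteq\mathbb R$ and $X\in\mathcal H$ such that either*

1. *I has a strategy $\sigma$ in $F[X]$ with $(P\times[\sigma])\cap\mathbb A=\emptyset$, or*
2. *for every $t\in P$, II has a strategy in $G[X]$ all of whose outcomes $Z$ satisfy $(t,Z)\in\mathbb A$.*

### Previous work

The dichotomy without parameters is due to Rosendal [5], building on Gowers [2]. Smythe [6] localized it to $(p^+)$-families. Parametrized versions of the Ramsey theorems on $[\omega]^\omega$ go back to Miller and Todorčević [3] and Pawlikowski [4].

The only previous proof of Theorem 1 that I know is the one in [8]. It has four stages.

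1. A parametrized pigeonhole principle is derived from the local dichotomy of [6], a recursion of length $\omega_1$, and a lemma adapted from van Engelen, Miller and Steel.
2. This gives a preservation theorem for Sacks forcing.
3. The open case is deduced using forcing over a countable model, a finitized Gowers game, $\Sigma^1_2$ absoluteness, Jankov–von Neumann uniformization, and a second forcing that adds a filter inside $\mathcal H$.
4. Further fusion arguments give the analytic case.

### What is new

Sections 2 and 3 prove Theorem 1 directly from the definitions. The only background needed is the elementary topology of $2^\omega$ and the fact that a nonempty analytic set is a continuous image of $\omega^\omega$. This supplies a combinatorial proof, as requested in [8, Question 2].

There are two lemmas. Lemma 3 is ordinary fusion of perfect sets (compare [4] and [8, §7]), formulated so that statements about strategies become clopen conditions on the parameter. Lemma 4 is essentially the pigeonhole principle [8, Theorem 5.1], with a new proof: player I builds the perfect set during one run of the asymptotic game. With these lemmas, Rosendal's argument [5] can be run directly on clopen sets of parameters. The pattern of Section 3 is his, and was also adapted in [8, §7].

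Section 4, which is not needed for Theorem 1, proves the following.

**Theorem 2.** *Every $(p^+)$-family is strategic. Hence Theorem 1 holds for all $(p^+)$-families.*

This answers [8, Question 1]. The implication was known for filters when $|K|=2$ [7]. Assuming a measurable cardinal, it was also known for filters with the "strong $(p)$-property" [8, Theorem 8.3, credited there to the referee]. A consistent counterexample mentioned in the arXiv version of [7] is quoted from an early draft of [8]. The current version of [8] omits it and reports an error in that draft.

## 2. Two lemmas

Fix a $(p^+)$-family $\mathcal H$. Write $Y\le X$ to mean that $Y\preceq^*X$ **and** $Y\in\mathcal H$. We use three immediate consequences of the definitions.

**(L)** *Every $\le$-decreasing sequence in $\mathcal H$ has a $\le$-lower bound.*

Replace its terms by suitable tails and apply the $(p)$-property.

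**(F)** *Let $X\in\mathcal H$ and let $D_i\subseteq E$ be countably many sets. Suppose that for all $i$ and all $Y\le X$ there is $Z\preceq Y$ with $\langle Z\rangle\subseteq D_i$. Then there are $X'\le X$ and numbers $m_i$ with $\langle X'/m_i\rangle\subseteq D_i$ for all $i$.*

Apply fullness to the $D_i$ in turn, and then (L).

**(S)** *If $\mathcal H$ is strategic and $X\in\mathcal H$, every strategy $\sigma$ for I in $F[X]$ has an outcome in $\mathcal H$.*

Indeed, II has a strategy in $G[X]$ that, after producing $a$, always chooses a vector supported above $\sigma(a)$. All its outcomes lie in $[\sigma]$.

Until the end of Section 3, $\mathcal H$ is strategic. A *perfect set* now means a nonempty perfect subset of $2^\omega$. A nonempty relatively clopen subset of a perfect set is again perfect.

A *pair* $(P,X)$ consists of a perfect set $P$ and some $X\in\mathcal H$. Write $(Q,Y)\le(P,X)$ if $Q\subseteq P$ and $Y\le X$. A property of pairs is *regular* if it passes to smaller pairs, and holds for $(Q\cup Q',Y)$ whenever it holds for $(Q,Y)$ and $(Q',Y)$.

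**Lemma 3.** *Let $\Phi_n$, $n\in\omega$, be regular properties. Below any pair there is a pair $(P,X)$, with clopen sets $W_n\subseteq2^\omega$, such that for all $n$ and all $(Q,Y)\le(P,X)$,*
$$(Q,Y)\text{ has }\Phi_n\iff Q\subseteq W_n.$$

*Proof.* Say that a pair *decides* $\Phi_n$ if either it has $\Phi_n$ or no pair below it does. Every pair can be shrunk to decide $\Phi_n$, and deciding passes to smaller pairs.

Start with the given pair $(P_\emptyset,X_0)$. At stage $n$ we have disjoint perfect sets $P_u$, $u\in2^n$, and $X_n\in\mathcal H$. Inside each $P_u$ choose disjoint perfect sets $P_{u0},P_{u1}$ of diameter at most $2^{-n}$. Go through these new sets one at a time, shrinking the set and the current block sequence so that together they decide $\Phi_n$. Call the last block sequence $X_{n+1}$.

Let $P=\bigcap_n\bigcup_{u\in2^n}P_u$, and let $X$ be a lower bound of the $X_n$. For each $n$, the perfect set $P$ is partitioned into finitely many relatively clopen pieces, each of which decides $\Phi_n$ together with $X$. Choose a clopen $W_n$ whose intersection with $P$ is the union of the pieces having $\Phi_n$.

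If $Q\subseteq W_n$, then $(Q,Y)$ has $\Phi_n$ by regularity. Otherwise $Q$ meets one of the other pieces in a perfect set $Q'$. Then $(Q',Y)$ fails $\Phi_n$, and hence so does $(Q,Y)$. ∎

The conclusion of Lemma 3 persists, with the same sets $W_n$, if $(P,X)$ is shrunk further.

**Lemma 4.** *Let $(P,X)$ be a pair, and let $O_v\subseteq2^\omega$ be open for each vector $v$. There is $(Q,Y)\le(P,X)$ such that either*

* (a) *$Q\cap O_v=\emptyset$ for all $v\in\langle Y\rangle$, or*
* (b) *for all $t\in Q$ and all $Z\preceq Y$, there is $v\in\langle Z\rangle$ with $t\in O_v$.*

*Proof.* Suppose (b) fails for every $(Q,Y)\le(P,X)$. For $u\in2^{<\omega}$, let $T(u,a,Y)$ be the set of $t\in P$ extending $u$ for which there is $Z\preceq Y$, supported above $a$, such that
$$t\notin O_v\quad\text{for all }v\in\langle a^\frown Z\rangle.$$
Since $Z$ can be replaced by a tail, $Y'\le Y$ implies $T(u,a,Y')\subseteq T(u,a,Y)$. For $Y\le X$, the set $T(\emptyset,\emptyset,Y)$ meets every perfect subset of $P$, so it is uncountable.

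Go through the countably many $(u,a)$, each time shrinking $X$ within $\mathcal H$ to make $T(u,a,X)$ countable if possible. By (L), we may thus assume that for each $(u,a)$, either $T(u,a,X)$ is countable, or $T(u,a,Y)$ is uncountable for all $Y\le X$. In the second case call $(u,a)$ *alive*. In particular, $(\emptyset,\emptyset)$ is alive.

Let $N$ be the union of those sets $T(u,a,X)$ that are countable. Then $N$ is countable, and $(u,a)$ is alive as soon as $T(u,a,X)$ has a point outside $N$. Each alive $(u,a)$ therefore has two properties.

(i) *There are incompatible extensions $u',u''$ of $u$ with $(u',a)$ and $(u'',a)$ alive.* Take long initial segments of two distinct points of $T(u,a,X)\setminus N$.

(ii) *For every $Y\le X$ there is $Z\preceq Y$, supported above $a$, such that $(u,a^\frown v)$ is alive for all $v\in\langle Z\rangle$.* Take $t\in T(u,a,Y)\setminus N$, with witness $Z$. For each $v\in\langle Z\rangle$, a tail of $Z$ witnesses $t\in T(u,a^\frown v,X)$.

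By (ii) and (F), there are $X'\le X$ and numbers $m(u,a)$ such that $(u,a^\frown v)$ is alive whenever $(u,a)$ is alive and $v\in\langle X'/m(u,a)\rangle$.

We define a strategy for I in $F[X']$. When II has produced $a$ of length $k$, player I holds a set $U_k$ of $2^k$ pairwise incompatible strings $u$, with each $(u,a)$ alive. Initially $U_0=\{\emptyset\}$. He plays $\max_{u\in U_k}m(u,a)$. After II's answer $v$, each $(u,a^\frown v)$ is alive. He forms $U_{k+1}$ by applying (i) to each of these.

By (S), some outcome $Y$ of this strategy lies in $\mathcal H$. Take the sets $U_k$ from that run, and let $Q$ be the perfect set of all $t$ that have an initial segment $u_k$ in every $U_k$. Each $t\in Q$ is a limit of points $t_k\in T(u_k,Y{\upharpoonright}k,X)$, so $t\in P$. If $v\in\langle Y\rangle$, then for large $k$ we have $v\in\langle Y{\upharpoonright}k\rangle$, and so $t_k\notin O_v$. As $O_v$ is open, $t\notin O_v$. Thus $(Q,Y)$ satisfies (a). ∎

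## 3. Proof of Theorem 1

Identify $2^\omega$ with a Cantor set in $\mathbb R$ and restrict $\mathbb A$ to $2^\omega\times E^{[\infty]}$. If the result is empty, alternative 1 holds. Otherwise fix a continuous surjection $\varphi:\omega^\omega\to\mathbb A$. For $s\in\omega^{<\omega}$ put
$$\mathbb A^s=\{\varphi(w):w\text{ extends }s\},\qquad\text{so that}\qquad\mathbb A^s=\bigcup_n\mathbb A^{s^\frown n}.$$

Let $G[a,Y]$ be the Gowers game below $Y$ with $a$ counted as already played. Let $[a,Y,\sigma]$ be the set of block sequences $Z=(z_k)$ that extend $a$ and satisfy $z_k\in\langle Y/\sigma(Z{\upharpoonright}k)\rangle$ for all $k\ge|a|$.

Starting from any pair, apply Lemma 3 three times in succession. We obtain a pair $(P,X)$ and clopen sets $W_1(a,s)$, $W_2(a,s)$, $W_3(a,s)$ such that the following hold for all $a$, $s$ and $(Q,Y)\le(P,X)$.

**(W1)** $Q\subseteq W_1(a,s)$ if and only if $Q\times[a,Y,\sigma]$ is disjoint from $\mathbb A^s$ for some $\sigma$.

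**(W2)** $Q\subseteq W_2(a,s)$ if and only if, for each $t\in Q$, II has a strategy in $G[a,Y]$ to reach a proper finite extension $b$ of $a$ such that $t\notin W_1(b,s^\frown n)$ for some $n$.

**(W3)** $Q\subseteq W_3(a,s)$ if and only if there is $m$ such that $Q\cap O(a^\frown v,s)=\emptyset$ for all $v\in\langle Y/m\rangle$ with $a<v$. Here $O(b,s)$ is the open set
$$O(b,s)=W_2(b,s)\cup\bigcup_n\bigl(2^\omega\setminus W_1(b,s^\frown n)\bigr).$$

Each right-hand side mentions only clopen sets fixed in earlier applications, and each is a regular property. To pass to a smaller pair, increase $\sigma$ or $m$, or let II replace I's moves by tails. For unions, take the maximum of the two witnesses in (W1) and (W3). The property in (W2) concerns each $t$ separately.

**Claim 1.** $P\subseteq W_2(a,s)\cup W_3(a,s)$ for all $a,s$.

*Proof.* Otherwise $R=P\setminus(W_2(a,s)\cup W_3(a,s))$ is perfect. Apply Lemma 4 to $(R,X)$, with $O_v=O(a^\frown v,s)$ if $a<v$ and $O_v=\emptyset$ otherwise. Let $(Q,Y)$ be the resulting pair. In case (a), (W3) gives $Q\subseteq W_3(a,s)$, a contradiction.

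In case (b), fix $t\in Q$. In $G[a,Y]$, II can answer I's first move with some $v$ such that $t\in O(a^\frown v,s)$. Either she has already reached the goal in (W2), or $t\in W_2(a^\frown v,s)$. In the latter case she can reach the goal from $a^\frown v$, by (W2) for the pair $(Q\cap W_2(a^\frown v,s),Y)$. Hence $Q\subseteq W_2(a,s)$, again a contradiction. ∎

**Claim 2.** $P\subseteq W_1(a,s)\cup W_2(a,s)$ for all $a,s$.

*Proof.* We may suppose that $Q=P\setminus W_2(a,s)$ is nonempty. By Claim 1 and (W3), for each $b$ there is $m(b)$ such that
$$t\in P\setminus W_2(b,s),\quad b<v\in\langle X/m(b)\rangle\quad\Longrightarrow\quad t\notin O(b^\frown v,s).\tag{$*$}$$
By (W1), for each $c$ and $n$ there is $\sigma_{c,n}$ such that $(P\cap W_1(c,s^\frown n))\times[c,X,\sigma_{c,n}]$ is disjoint from $\mathbb A^{s^\frown n}$. Put
$$\sigma(b)=\max\bigl(\{m(b)\}\cup\{\sigma_{c,n}(b):c\text{ is an initial segment of }b,\ n\le|c|\}\bigr).$$

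Let $t\in Q$ and $Z\in[a,X,\sigma]$. Since $W_2(b,s)\subseteq O(b,s)$, induction using $(*)$ gives $t\notin O(Z{\upharpoonright}k,s)$ for all $k>|a|$. Given $n$, take $k>\max(n,|a|)$ and put $c=Z{\upharpoonright}k$. Then $t\in W_1(c,s^\frown n)$ and $Z\in[c,X,\sigma_{c,n}]$, so $(t,Z)\notin\mathbb A^{s^\frown n}$. As $n$ was arbitrary, $(t,Z)\notin\mathbb A^s$. By (W1), $Q\subseteq W_1(a,s)$. ∎

If $P$ meets $W_1(\emptyset,\emptyset)$, then by (W1) alternative 1 of the theorem holds for $P\cap W_1(\emptyset,\emptyset)$ and $X$.

Otherwise, fix $t\in P$. Playing $G[X]$, II builds $(a_k,s_k)$ with $t\notin W_1(a_k,s_k)$, starting from $(\emptyset,\emptyset)$. Given $(a_k,s_k)$, Claim 2 gives $t\in W_2(a_k,s_k)$. By (W2), she can reach a proper extension $a_{k+1}$ of $a_k$ and choose $s_{k+1}=s_k{}^\frown n$ with $t\notin W_1(a_{k+1},s_{k+1})$.

Let $Z=\bigcup_ka_k$ be the outcome and let $w=\bigcup_ks_k$. The perfect set $Q_k=\{t'\in P:t'{\upharpoonright}k=t{\upharpoonright}k\}$ is not contained in $W_1(a_k,s_k)$. So by (W1) there is $w_k$ extending $s_k$ with $\varphi(w_k)\in Q_k\times[a_k,X,0]$. Then $w_k\to w$ and $\varphi(w_k)\to(t,Z)$. By continuity, $(t,Z)=\varphi(w)\in\mathbb A$. Thus alternative 2 holds, and Theorem 1 is proved. ∎

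The initial pair was arbitrary, and the last step can start from any $(a,\emptyset)$. The same proof therefore gives the version below a prescribed pair and with a prescribed initial segment [8, Theorem 7.6].

## 4. Supplement: proof of Theorem 2

Let $\mathcal H$ be any $(p^+)$-family. We first obtain the conclusion of (S) from fullness alone. For finite fields the argument counts large gaps modulo 2, a familiar device for union ultrafilters and block filters (compare [1, 7]). Infinite fields require a weighted count.

**Lemma 5.** *If $X=(x_i)\in\mathcal H$, every strategy $\sigma$ for I in $F[X]$ has an outcome in $\mathcal H$.*

*Proof.* All vectors below lie in $\langle X\rangle$. Let $\nu:K^\times\to\omega$ be identically zero if $K$ is finite, and a bijection otherwise. Write a vector as $v=\sum_{j\le r}\lambda_jx_{i_j}$, with $i_0<\dots<i_r$ and all $\lambda_j\ne0$. Call $v$ *monic* if $\lambda_0=1$, and define its *size* by
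$$\|v\|=\max\bigl(\operatorname{supp}v\cup\{\nu(\lambda_{j+1}/\lambda_j):j<r\}\bigr).$$
Size is invariant under nonzero scalars, and only finitely many monic vectors have size at most $n$. So we can choose $f(n)\ge n$ with $f(n)\ge\sigma(a)$ for every finite block sequence $a$ of monic vectors of size at most $n$. Write $u\ll v$ if $f(\|u\|)<\min\operatorname{supp}v$. This implies $u<v$ and $\|u\|<\|v\|$.

It suffices to find $Y\preceq X$ in $\mathcal H$ with $y_0\ll y_1\ll\cdots$. After making these vectors monic, we have
$$\sigma(y_1,\dots,y_k)\le f(\|y_k\|)<\min\operatorname{supp}y_{k+1}\qquad(k\ge0),$$
so $(y_1,y_2,\dots)$ lies in $[\sigma]\cap\mathcal H$.

Cut each vector $v$ into *pieces* as follows. Add up its terms $\lambda_jx_{i_j}$ from left to right. Close the current piece $u$, and begin a new one, as soon as $u\ll$ the next term. Let $\ell(v)$ be the last piece. Give a piece $u$ weight $1$ if $K$ is finite, and weight $\|u\|$ otherwise. Let $\chi(v)$ be the total weight of the pieces of $v$, modulo 2.

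The colouring $\chi$ is invariant under nonzero scalars. If $\ell(v)\ll v'$, the pieces of $v+v'$ are those of $v$ followed by those of $v'$, so $\chi(v+v')=\chi(v)+\chi(v')$.

Every $Y\preceq X$ has a subsequence $(v_k)$ of constant colour with $\ell(v_j)\ll v_k$ for all $j<k$. Then $\chi$ vanishes on the span of $(v_{2k}+v_{2k+1})_k$. By fullness, $\chi$ vanishes on $\langle Z\rangle$ for some $Z\preceq X$ in $\mathcal H$.

We claim that $\ell(z)\ll z'$ for consecutive vectors $z,z'$ of $Z$. Suppose not.

* If $K$ is finite, whether a cut occurs between two adjacent terms depends only on those terms. So $z+z'$ has exactly one piece fewer than $z$ and $z'$ together. Hence $\chi(z+z')=1$, a contradiction.
* If $K$ is infinite, take any $n>\max(\|z\|,\|z'\|)$. Choose $\lambda$ so that, in $z+\lambda z'$, the coefficient ratio at the junction of $z$ and $\lambda z'$ is $\nu^{-1}(n)$. The piece beginning with $\ell(z)$ absorbs the first term of $\lambda z'$, and from then on has size $n$. Since $f(n)>\max\operatorname{supp}z'$, it absorbs all of $\lambda z'$. Hence $\chi(z+\lambda z')\equiv\chi(z)-\|\ell(z)\|+n\pmod2$. This is odd for a suitable $n$, a contradiction.

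Listing the pieces of $z_0,z_1,\dots$ in order now gives a sequence $Y$ with $y_0\ll y_1\ll\cdots$ and $Z\preceq Y\preceq X$. By upward closure, $Y\in\mathcal H$. ∎

*Proof of Theorem 2.* Let $X\in\mathcal H$ and let $\alpha$ be a strategy for II in $G[X]$. A *position* is a finite play according to $\alpha$ with I to move. For a position $p$, let $D_p$ be the set of vectors spanned by II's moves in some position extending $p$. For each $v\in D_p$, fix such a position $p*v$. Let $\Pi$ be the countable set of positions generated from the empty one by these operations.

If I repeats the same move $Y\preceq X$ forever after $p$, II's answers form some $Z\preceq Y$ with $\langle Z\rangle\subseteq D_p$. So (F) gives $X'\le X$ and numbers $m(p)$ with $\langle X'/m(p)\rangle\subseteq D_p$ for all $p\in\Pi$.

Let I play $F[X']$ as follows. He keeps a position $p\in\Pi$, initially empty. He plays $m(p)$, and when II answers $v$ he replaces $p$ by $p*v$. By Lemma 5, this strategy has an outcome $Y\in\mathcal H$.

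The positions kept during that run extend one another, and each vector of $Y$ is eventually spanned by II's moves in them. Their union is therefore an infinite play according to $\alpha$, whose outcome $Z$ satisfies $Y\preceq Z$. By upward closure, $Z\in\mathcal H$. ∎
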